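\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Err}{\operatorname{Err}}

\begin{document}

\title{\textbf{Simulating chaotic dynamics beyond the Lyapunov horizon}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An orbit of a chaotic map computed with an error of $1/N$ per step loses track of the true orbit after about $\log N$ steps. Lanford asked why its statistics nevertheless remain reliable for much longer. An answer is given for almost every smooth map of a torus of any dimension, conservative or dissipative, and for every local approximation scheme, including deterministic round-off. True and computed orbits are shown to have the same statistics as long as true orbits neither nearly close up nor concentrate near a few points. This yields a horizon that is a power of $N$ for partially hyperbolic attractors, where shadowing may fail, and for nonuniformly hyperbolic systems whose top Lyapunov exponent obeys a large deviation bound. On Lyapunov regular orbits, a positive exponent alone gives a horizon longer than every multiple of $\log N$. For conservative ergodic maps with positive entropy, the recurrence condition is also necessary. No mixing or stochastic stability hypothesis is used.
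\end{abstract}

\bigskip

\textbf{Key Words:} round-off error, Lanford's problem, pseudo-orbit, shadowing, Lyapunov exponent, nonuniform hyperbolicity, partial hyperbolicity, physical measure, prevalence, coupling.

\section{Introduction}

Much of what is known about concrete {\it chaotic dynamical systems} comes from iterating them on a computer. If each step has an error of size $1/N$, the computed orbit separates from the true one after a number of steps of order $\log N$, the {\it Lyapunov horizon}. Simulations are routinely run far past that time, and their averages are trusted. Lanford \cite{Lanford} posed the problem of justifying this practice. Taking an expanding circle map as a model case, he asked about times $k$ with $\log N\ll k\ll\sqrt N$, and suggested $\log k\ll\log N$ as a more prudent upper limit. Tupper \cite{Tupper} raised a closely related question in molecular dynamics: do computed trajectories approximate true ones {\it in distribution} long after they have ceased to do so pointwise? Some maps must be excluded. For instance, every orbit of $x\mapsto 2x \bmod 1$ on the grid with $N=2^p$ points is at $0$ after $p$ steps.

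This paper solves Lanford's problem in the prudent range, and in fact up to a power of $N$, for almost every map that has a partially hyperbolic attractor or a positive top Lyapunov exponent with exponential large deviations (Theorem~\ref{thm:main}). The result follows from an inequality valid for almost every smooth map, with no dynamical hypothesis (Theorem~\ref{thm:comparison}). It bounds the statistical error by the {\it recurrence} of true orbits, however fast they separate.

There are two classical approaches to the problem. The first is {\it shadowing} \cite{HYG}, which looks for a true orbit near the computed one. It does not say that this orbit is typical, and it need not be \cite{CW}. Moreover, shadowing fails on open sets of partially hyperbolic systems \cite{DGSY,YY,BDT}. The second is {\it stochastic stability} \cite{Kifer}, which assumes from the start that the errors are random, whereas round-off is deterministic.

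The rigorous literature on round-off itself is small. G\'ora and Boyarsky \cite{GB} recover the absolutely continuous invariant measure from computed orbits that fill a positive proportion of the grid. Guih\'eneuf and Monge \cite{GM1,GM2}, following Flockermann and Vladimirov, find the exact asymptotics of the statistical error for generic expanding circle maps at a {\it fixed} time. In the negative direction, Guih\'eneuf \cite{Gui} shows that for $C^1$-generic conservative diffeomorphisms the terminal cycles of generic points accumulate on all invariant measures. We know of no published result that goes past logarithmic times for the deterministic round-off of typical chaotic diffeomorphisms, even Anosov ones.

Our starting point is the analysis of iterated forecasts by Grigoryeva, Louw, and Ortega \cite{GLO}. They write the difference between an orbit $(x_t)$ and a pseudo-orbit as
\begin{equation}\label{eq:recursion}
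\Delta_t=C_t+Df(x_{t-1})\Delta_{t-1}+O_t,
\end{equation}
where $C_t$ is the one-step error and $O_t$ is quadratic in $\Delta_{t-1}$. They bound the linear part with Oseledets' Theorem and control the remainder by induction up to a finite horizon. We use this recursion twice. First, whenever an orbit enters a region that it has not visited, the small-scale randomness of a typical map can cancel the error before it is amplified. Second, their finite-horizon linearization shows that a chaotic orbit keeps entering new regions. The resulting approach has the following features.

\begin{itemize}
\item The errors may be biased, correlated, and dependent on the past. Round-off, truncation, interpolation, a fixed model error, and random noise are all covered by one statement.
\item We compare the computed dynamics with the true dynamics of the {\it same} map, without having to describe either. No physical measure needs to exist.
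\item The conclusions hold for all large $N$ and for functionals of the whole trajectory.
\item The conclusions also hold for almost every map within the volume-preserving class.
\end{itemize}

Several other ingredients have precedents. Regarding a computed orbit as an exact orbit of a nearby map is backward error analysis \cite{Corless}. Perturbing a typical map independently at the points of an orbit is the method of Kaloshin and Hunt \cite{KH}. Shifting the noise to make two trajectories meet is a standard coupling device (see, for instance, \cite{Hairer}). Our treatment of short return times follows Collet \cite{Collet}.

\paragraph{Outline of the paper.} Section~\ref{sec:prelim} defines the schemes and the notion of almost every map, and recalls the facts from smooth dynamics that we need. Section~\ref{sec:main} proves the comparison inequality, the recurrence bounds, and the main result, and applies them to physical measures. Section~\ref{sec:limits} examines the sharpness of the results.

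\section{Preliminaries}\label{sec:prelim}

We work on $\T^d=\mathbb{R}^d/\mathbb{Z}^d$ with Lebesgue measure $m$. Vectors are measured in the maximum norm, $|x-y|$ is the induced distance, and $B(x,\rho)$ is the open ball. The orbit of $x$ under $f$ is ${\bf x}=(x_t)_{t\geq0}$, where $x_t=f^t(x)$. A {\it dyadic set} is a finite union of closed dyadic cubes. Throughout, we fix an integer $r\geq2$ and a number $\kappa>0$, and put
\begin{equation*}
c:=\frac1{20}\min\Big\{\kappa,\frac1{2r}\Big\}.
\end{equation*}

\paragraph{Local schemes.} We assume only that the computation is accurate at each step and consults the map near the points that it has reached.

\begin{definition}
A local scheme of precision $N$ is a Borel rule that assigns a sequence ${\bf y}=(y_t)_{t\geq0}$ in $\T^d$ to a map $f$, a point $x$, and a random seed $\omega$ independent of both, in such a way that:
\begin{description}
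\item[(i)] $|y_0-x|\leq1/N$ and $|y_{t+1}-f(y_t)|\leq1/N$ for all $t\geq0$;
\item[(ii)] $y_0$ does not depend on $f$, and $y_0,\dots,y_{t+1}$ do not change when $f$ is replaced by a map that agrees with it on the balls $B(y_s,N^{-\kappa})$, $s\leq t$.
\end{description}
\end{definition}

The basic example is {\it round-off}: $y_0=P_N(x)$ and $y_{t+1}=P_N(f(y_t))$, where $P_N$ is a nearest-point projection onto the grid $(N^{-1}\mathbb{Z}/\mathbb{Z})^d$. It does not use the seed. The {\it exact scheme} ${\bf y}={\bf x}$ is another example.

A {\it test of length $k$} is a function $F\colon(\T^d)^{k+1}\to[0,1]$, which we apply to the first $k+1$ terms of a sequence. For each $N$ we fix a local scheme of precision $N$ and a family $\mathcal F_N$ of tests. We require that these tests have length at most $N^c$, that they be $\sqrt N$-Lipschitz for the maximum distance, and that the cardinality of $\mathcal F_N$ grow at most polynomially. The {\it statistical error} on a Borel set $B$ up to time $k$ is
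\begin{equation*}
\Err_N(B,k):=\max\Big\{\Big|\int_B\big(\E_\omega F({\bf y})-F({\bf x})\big)\,dx\Big|\ :\ F\in\mathcal F_N\text{ has length at most }k\Big\}.
\end{equation*}

\paragraph{Almost every map.} We construct a random diffeomorphism $\Phi$ close to the identity. Choose smooth vector fields $V_1,\dots,V_d$, compactly supported in $(-1/2,1/2)^d$, such that $V_i$ equals the $i$th coordinate vector on $[-0.45,0.45]^d$. For $d\geq2$ we take them divergence free, by cutting off a stream function in a coordinate plane.

The {\it cubes of level} $j\geq1$ are those with side $2^{-j}$ and center in $2^{-j-1}\mathbb{Z}^d$. They form $2^d$ {\it layers}, each of which tiles the torus. Give every cube $Q$ of every level an independent coefficient $\xi_Q$, uniform on $[-1,1)^d$. If $Q$ has level $j$ and center $z$, its {\it kick} is the time-one map of the field
\begin{equation*}
x\longmapsto a_j\sum_{i=1}^d\xi_{Q,i}\,V_i\big(2^j(x-z)\big),\qquad a_j:=\gamma\,j^{-2}\,2^{-jr},
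\end{equation*}
where $\gamma>0$ is a small constant. The kicks of one layer have disjoint supports. By scaling, they combine into a diffeomorphism at $C^r$ distance $O(\gamma j^{-2})$ from the identity. Let $\Phi_j$ be the composition of the layers of level $j$ in a fixed order. Since these distances are summable, for small $\gamma$ the limit
\begin{equation*}
\Phi:=\lim_{j\to\infty}\Phi_j\circ\cdots\circ\Phi_1
\end{equation*}
exists in $C^r$ and is a diffeomorphism, which preserves volume if $d\geq2$. We take $\gamma$ so small that:
\begin{description}
\item[(K1)] every composition of consecutive layers is $2$-bi-Lipschitz;
\item[(K2)] the layers of level $j$ move any point by a total of at most $2^{-j}/20$;
\item[(K3)] on $B(z,0.4\cdot2^{-j})$ the kick of $Q$ is the translation by $a_j\xi_Q$.
\end{description}

\begin{definition}
A property holds for almost every $C^r$ map if, for every $C^r$ map $f_0$ and every $C^r$ diffeomorphism $f_1$ of $\T^d$, it holds with probability one for $f=f_0\circ\Phi\circ f_1$.
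\end{definition}

This is the group version of prevalence \cite{Christensen,HSY}. The exceptions to such a Borel property form a Haar null set in the group of $C^r$ diffeomorphisms and, for $d\geq2$, in the subgroup of volume-preserving ones. The property also holds on a dense subset of each of these groups, because the identity lies in the support of the law of $\Phi$.

\paragraph{Lyapunov regularity.} A point $x$ is {\it forward regular} for a diffeomorphism $f$ if there are a basis $b_1,\dots,b_d$ and numbers $\lambda_1\geq\dots\geq\lambda_d$ such that
\begin{equation*}
\tfrac1t\log|Df^t(x)b_i|\to\lambda_i\quad\text{for each }i,\qquad \tfrac1t\log|\det Df^t(x)|\to\lambda_1+\dots+\lambda_d .
\end{equation*}
By Oseledets' Theorem \cite{BP}, such points have full measure for every invariant probability measure.

If $u=\sum_i\alpha_iDf^s(x)b_i$, Cramer's rule gives $|\alpha_i|\leq C_\delta e^{(\delta-\lambda_i)s}|u|$ for every $\delta>0$. Hence $\|Df^{t-s}(x_s)\|\leq C'_\delta e^{\lambda_1(t-s)+2\delta t}$, as in \cite{GLO}. Now let ${\bf e}$ be a coordinate vector with a nonzero $b_1$ component. Taking $u=Df^s(x){\bf e}$ shows that $w_s:=|Df^s(x){\bf e}|$ satisfies $s^{-1}\log w_s\to\lambda_1$. Therefore, for every $\delta>0$ there is a constant $C(\delta,x)$ such that
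\begin{equation}\label{eq:regular}
\|Df^{t-s}(x_s)\|\,w_s^2\leq C(\delta,x)\,e^{-\lambda_1(t-s)+\delta t}\,w_t^2,\qquad 0\leq s\leq t.
\end{equation}

\paragraph{Partial hyperbolicity.} By a {\it partially hyperbolic attractor} of a $C^2$ diffeomorphism we mean a compact attracting set, possibly all of $\T^d$, with an invariant splitting $E^u\oplus E^{cs}$ in which $E^u\neq0$ is uniformly expanded and dominates $E^{cs}$. Transitivity is not required. We use the following standard facts (see \cite{Gourmelon} for the metric and \cite[Section 2]{ABV} for the H\"older bounds).

There are a Riemannian metric, a number $\nu>1$, a forward invariant open neighborhood $U$ of the attractor, and a continuous forward invariant cone field on $U$ around $E^u$ whose vectors are stretched by $Df$ by a factor of at least $\nu$. We call $U$ a {\it cone neighborhood}. Let $W$ range over a compact family of flat discs in $U$ of dimension $\dim E^u$ that are tangent to the cones. Then the tangent spaces of $f^t(W)$, and the logarithm of the Jacobian of $f$ along them, are H\"older continuous on $f^t(W)$, uniformly in $W$ and $t\geq0$.

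\section{Simulating chaotic maps with local schemes}\label{sec:main}

We first bound the statistical error by a recurrence quantity and then estimate that quantity for chaotic orbits.

\subsection{True and computed statistics}

\paragraph{Bounds in terms of recurrence.} For a Borel set $D$ define
\begin{equation*}
\mathcal R_N(D,k):=\sup_{Z}\ m\big\{x\in D:\operatorname{dist}\big(x_t,\,Z\cup\{x_0,\dots,x_{t-1}\}\big)\leq N^{-19c}\text{ for some }0\leq t\leq k\big\},
\end{equation*}
where $Z$ ranges over the subsets of $\T^d$ with at most $N^{6c}$ points. This quantity involves only true orbits of $f$.

\begin{theorem}\label{thm:comparison}
For almost every $C^r$ map $f$ and every dyadic set $D$, the inequality
\begin{equation}\label{eq:comparison}
\Err_N(D,k)\leq2\,\mathcal R_N(D,k)+24\,N^{-c}
\end{equation}
holds for all sufficiently large $N$ and all $k\leq N^c$.
\end{theorem}

\begin{remark}
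\normalfont
The schemes and the tests are fixed before $f$, and the exceptional set depends on them. This order matters: when shadowing fails, the distance to the set of true orbits of $f$ is a test that can tell the two kinds of orbits apart.
\end{remark}

\noindent{\bf Proof of the theorem.} Fix $f_0$, $f_1$, $D$, a large $N$, and a test $F\in\mathcal F_N$ of length $k$. Put
\begin{equation*}
\eta:=N^{-c},\qquad q:=\lceil N^{3c}\rceil,\qquad\rho:=\tfrac12N^{-19c},
\end{equation*}
and choose $j$ with $2^{-j}\leq N^{-20c}<2^{1-j}$. Since $20cr\leq1/2$,
\begin{equation}\label{eq:amplitude}
a_j\geq\gamma\,2^{-r}j^{-2}N^{-1/2}.
\end{equation}
We condition on the coefficients of all levels other than $j$. Then $f=g\circ\Phi_j\circ h$, where $g$ and $h$ are fixed. By (K1), $h$ is $L$-bi-Lipschitz for a constant $L$ that depends only on $f_1$.

For $X\in\T^d$, let $\mathcal C(X)$ be the set of cubes of level $j$ contained in $B(h(X),(2L+2)N^{-20c})$. By (K2), the coefficients of these cubes determine $f$ on $B(X,2N^{-20c})$. For large $N$,
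\begin{equation}\label{eq:disjoint}
|X-X'|\geq\rho\quad\Longrightarrow\quad\mathcal C(X)\cap\mathcal C(X')=\emptyset .
\end{equation}

\medskip\noindent{\it Step 1: a reference chain.} Let $X_0$ be uniform on $\T^d$ and set
\begin{equation*}
X_{t+1}=g\circ\Phi_j^{(t)}\circ h(X_t),
\end{equation*}
where the $\Phi_j^{(t)}$ are independent copies of $\Phi_j$, with coefficients $\xi^{(t)}_Q$. We shall compare both the true and the computed orbits with this Markov chain. Let
\begin{equation*}
H:=\big\{z:\ \mathbb P\big(|X_t-z|<\rho\text{ for some }t<k\big)>N^{-5c}\big\},
\end{equation*}
and let $Z$ be a maximal subset of $H$ with mutual distances at least $2\rho$. The balls $B(z,\rho)$, $z\in Z$, are disjoint, and the chain visits at most $k$ of them before time $k$. Hence $Z$ has at most $kN^{5c}\leq N^{6c}$ points. Every point of $H$ lies within $N^{-19c}$ of $Z$.

Say that the chain is {\it blocked at time} $t<k$ if $X_t\in H$ or if $|X_t-X_s|<\rho$ for some $s<t$. Define
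\begin{equation*}
\pi:=\mathbb P(X_0\in D\text{ and the chain is blocked at some time}),\qquad A^\circ:=\E\big[{\bf 1}_D(X_0)F(X_0,\dots,X_k)\big].
\end{equation*}
The objects $Z$, $\pi$, and $A^\circ$ depend neither on the scheme nor on $\Phi_j$.

\medskip\noindent{\it Step 2: cancelling the errors.} Take $q$ independent copies of the chain and $q$ independent seeds. We construct the coefficients $\xi_Q$ of level $j$ of the actual map $f$ in $q$ successive {\it runs}, one for each copy. In each run we follow the computed orbit ${\bf y}$ of the point $x=X_0$ and maintain the inequality
\begin{equation}\label{eq:close}
|y_t-X_t|\leq1/N,
\end{equation}
which holds for $t=0$. Suppose that the run has reached a time $t<k$. If the chain is blocked at time $t$, the run stops. Otherwise, if $X_t$ is at distance less than $\rho$ from a point used in an earlier run, the run stops with an {\it accident}. In the remaining case we declare $X_t$ {\it used}. By \eqref{eq:disjoint}, no coefficient in $\mathcal C(X_t)$ has yet been assigned, and we assign them as follows.

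Choose, by a fixed rule, a cube $Q_*\in\mathcal C(X_t)$ whose center is within $2^{-j}/4$ of $h(X_t)$. Set $\xi_Q:=\xi_Q^{(t)}$ for the other cubes of $\mathcal C(X_t)$. Let $u$ and $u'$ be the images of $h(X_t)$ and $h(y_t)$ under the layers of level $j$ that precede the layer of $Q_*$. They do not depend on $\xi^{(t)}_{Q_*}$, and $|u-u'|\leq2L/N$. Set
\begin{equation}\label{eq:shift}
\xi_{Q_*}:=\xi_{Q_*}^{(t)}+\frac{u-u'}{a_j},\quad\text{reduced modulo }2\mathbb{Z}^d\text{ to }[-1,1)^d .
\end{equation}
If the reduction is nontrivial, the run stops with an accident. This has conditional probability at most $dL/(Na_j)$.

If the reduction is trivial, then $u'+a_j\xi_{Q_*}=u+a_j\xi_{Q_*}^{(t)}$. By (K2), both $u$ and $u'$ lie in the region where (K3) applies. The two points therefore coincide after the layer of $Q_*$, and the later layers act on them with the same coefficients. It follows that
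\begin{equation*}
f(y_t)=X_{t+1}.
\end{equation*}
The assigned coefficients determine $f$ on $B(y_s,N^{-\kappa})\subset B(X_s,2N^{-20c})$ for $s\leq t$, so they determine $y_{t+1}$. Thus \eqref{eq:close} holds at time $t+1$, and the run continues. After the last run, we give independent uniform values to the unassigned coefficients.

The substitution \eqref{eq:shift} translates one coordinate of a torus by an amount that depends on the others, so it preserves the uniform law. Each assigned block of coefficients is thus uniform conditionally on all initial points, all seeds, and all earlier steps. No coefficient is assigned twice. Consequently, $\Phi_j$ has the correct law and is independent of the $q$ initial points and seeds.

Earlier runs have used at most $(q-1)k$ points, none of which lies in $H$. Given the earlier runs, the probability that a run has an accident is therefore at most
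\begin{equation*}
(q-1)kN^{-5c}+\frac{kdL}{Na_j}\leq2\eta
\end{equation*}
for large $N$, by \eqref{eq:amplitude}.

\medskip\noindent{\it Step 3: averaging over the runs.} By the Azuma--Hoeffding inequality, the mean of $q$ adapted variables with values in $[0,1]$ is within $\eta$ of the mean of their conditional expectations, except with probability $2e^{-q\eta^2/2}\leq2e^{-N^c/2}$. Write $A(f):=\int_D\E_\omega F({\bf y})\,dx$. Outside an event of probability $O(e^{-N^c/2})$, the following hold:
\begin{itemize}
\item the mean of ${\bf 1}_D(x)F({\bf y})$ over the $q$ computed orbits is within $\eta$ of $A(f)$, because these orbits are independent given $f$;
\item the mean of ${\bf 1}_D(X_0)F(X_0,\dots,X_k)$ over the $q$ chains is within $\eta$ of $A^\circ$;
\item the proportion of chains that start in $D$ and are blocked is within $\eta$ of $\pi$;
\item the proportion of runs with an accident is at most $3\eta$.
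\end{itemize}
If a chain is never blocked and its run has no accident, then \eqref{eq:close} holds up to time $k$, and the two values of $F$ differ by at most $N^{-1/2}\leq\eta$. Hence
\begin{equation}\label{eq:tochain}
|A(f)-A^\circ|\leq\pi+7\eta .
\end{equation}

Now repeat the construction with the exact scheme. This gives \eqref{eq:tochain} with $\int_DF({\bf x})\,dx$ in place of $A(f)$. Moreover, in a run without accident the true orbit equals the chain up to and including the first blocked time. If such a time exists and $x\in D$, then $x$ belongs to the set in the definition of $\mathcal R_N(D,k)$, with the set $Z$ of Step 1. At least a proportion $\pi-4\eta$ of the initial points therefore lies in that set. One more application of the Azuma--Hoeffding inequality, given $f$, yields
\begin{equation}\label{eq:pi}
\pi\leq\mathcal R_N(D,k)+5\eta .
\end{equation}

The two versions of \eqref{eq:tochain} and the inequality \eqref{eq:pi} are statements about $\Phi_j$ alone, so it does not matter that they were obtained from different couplings. Together they show that
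\begin{equation*}
\Big|\int_D\big(\E_\omega F({\bf y})-F({\bf x})\big)dx\Big|\leq2\pi+14\eta\leq2\mathcal R_N(D,k)+24\eta,
\end{equation*}
except with probability $O(e^{-N^c/2})$, uniformly in $g$ and $h$. These probabilities are summable over $F\in\mathcal F_N$ and $N$. There are countably many dyadic sets, and $\mathcal R_N$ is nondecreasing in $k$, so the Borel--Cantelli lemma finishes the proof. \quad$\blacksquare$

\paragraph{Bounds for the recurrence.} The next two results hold for every map that satisfies their hypotheses. Let $\Lambda=\Lambda(f)\geq2$ bound both $\|Df\|$ and the Lipschitz constant of $Df$. For integers $k,n\geq1$, let $\mathcal G(k,n)$ be the set of points $x$ for which there is a coordinate vector ${\bf e}$ such that $w_t:=|Df^t(x){\bf e}|$ satisfies
\begin{equation}\label{eq:good}
2\,\|Df^{t-s}(x_s)\|\,w_s^2<w_t^2\qquad\text{whenever }s\geq0\text{ and }s+n\leq t\leq k+2n .
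\end{equation}
For large $n$, this holds if on all windows of length at least $n$ both growth rates are within $\delta$ of a number $\lambda_1>3\delta$. The same threshold appears in the error bounds of \cite{GLO}. Nothing is assumed about the other exponents.

\begin{proposition}\label{prop:nonuniform}
Let $f$ be a $C^2$ map, $z\in\T^d$, and $\rho>0$. Each of the sets
\begin{equation*}
\{x\in\mathcal G(k,n):|x_t-z|\leq\rho\},\quad0\leq t\leq k,\qquad\{x\in\mathcal G(k,n):|x_t-x_s|\leq\rho\},\quad0\leq s<t\leq k,
\end{equation*}
has measure at most $C(k+n)\Lambda^{8n}\rho$, where $C$ depends only on $d$.
\end{proposition}

\noindent{\bf Proof.} At the cost of a factor $d$, we consider only the points that satisfy \eqref{eq:good} for one fixed ${\bf e}$. Let $x$ be such a point and write $v_t=Df^t(x){\bf e}$. The strict inequality in \eqref{eq:good} forces $w_t>0$ for all $t\leq k+2n$. Since $w_t\leq\|Df^{t-s}(x_s)\|w_s$, it also gives
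\begin{equation}\label{eq:double}
w_t\geq2w_s\qquad\text{for }s+n\leq t\leq k+2n .
\end{equation}
If $s\leq t\leq k+n$ and $t-s<n$, then $w_s\leq w_{s+n}\leq\Lambda^nw_t$. Hence, for all $s\leq t\leq k+n$,
\begin{equation}\label{eq:allwindows}
w_s\leq\Lambda^nw_t,\qquad\|Df^{t-s}(x_s)\|\,w_s^2\leq\Lambda^{3n}w_t^2 .
\end{equation}

Fix $t\leq k+n$ and put $\ell:=(32(k+n)\Lambda^{7n})^{-1}$. For $|\tau|\leq\ell/w_t$, let $\Delta_i:=f^i(x+\tau{\bf e})-f^i(x)$, computed in a lift to $\mathbb{R}^d$. We claim that
\begin{equation}\label{eq:linear}
|\Delta_i-\tau v_i|\leq\tfrac18|\tau|\,w_i,\qquad0\leq i\leq t .
\end{equation}
The sequence $(\Delta_i)$ obeys \eqref{eq:recursion} with $C_i=0$ and $|O_i|\leq\Lambda|\Delta_{i-1}|^2$, so
\begin{equation*}
\Delta_i=\tau v_i+\sum_{s=1}^iDf^{i-s}(x_s)\,O_s .
\end{equation*}
If \eqref{eq:linear} holds before time $i$, then $|O_s|\leq4\Lambda\tau^2w_{s-1}^2\leq4\Lambda^{3n}\tau^2w_s^2$ for $s\leq i$. By \eqref{eq:allwindows}, the sum has norm at most
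\begin{equation*}
4(k+n)\Lambda^{6n}\tau^2w_i^2\leq4(k+n)\Lambda^{7n}\ell\,|\tau|w_i=\tfrac18|\tau|w_i .
\end{equation*}
This proves the claim by induction.

Suppose that both $x$ and $x+\tau{\bf e}$ are within $\rho$ of $z$ at time $t$. Since $|\Delta_t|<1/2$, we obtain $\frac78|\tau|w_t\leq|\Delta_t|\leq2\rho$. Suppose instead that both orbits return at time $t$ within $\rho$ of their own position at a time $s\leq t-n$. Since $|\Delta_t-\Delta_s|<1/2$, \eqref{eq:double} and \eqref{eq:linear} give
\begin{equation*}
\big(\tfrac78-\tfrac9{16}\big)|\tau|w_t\leq|\Delta_t-\Delta_s|\leq2\rho .
\end{equation*}
In both cases $|\tau|\leq7\rho/w_t$. Thus, on each circle parallel to ${\bf e}$, every point of the set under study is the center of an open arc in which the set has relative measure at most $7\rho/\ell$. The radius of this arc is $\ell/w_t\leq\ell\Lambda^n<1/2$. A cover of a compact set by open arcs has a subcover of multiplicity at most two. By inner regularity and Fubini's Theorem, the set has measure at most $14\rho/\ell$.

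It remains to treat returns with $t\leq k$ and $p:=t-s<n$. Let $p'$ be the least multiple of $p$ that is at least $n$. Iterating $|x_{s+p}-x_s|\leq\rho$ gives $|x_{s+p'}-x_s|\leq2\Lambda^n\rho$, and $s+p'\leq k+n$. The previous case bounds the measure by $28\Lambda^n\rho/\ell$. \quad$\blacksquare$

\begin{proposition}\label{prop:partial}
Let $D$ be a compact subset of a cone neighborhood of a partially hyperbolic attractor. There is a constant $C$ such that, for all $z\in\T^d$ and $\rho>0$, each of the sets $\{x\in D:|x_t-z|\leq\rho\}$, $t\geq0$, and $\{x\in D:|x_t-x_s|\leq\rho\}$, $0\leq s<t$, has measure at most $C\rho$.
\end{proposition}

\noindent{\bf Proof.} We use the adapted metric, with distance $\operatorname{d}$. Cover $D$ by finitely many boxes, each foliated by parallel flat discs $W_0$ tangent to the cones. For small $\ell>0$, each $W_0$ extends to such a disc $W\subset U$ with a margin of $2\ell$. Since $f$ expands these discs, $f^t(W_0)$ has at least the same intrinsic margin in $f^t(W)$.

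By the H\"older bounds of Section~\ref{sec:prelim}, we may choose $\ell$ independently of $W$ and $t$ so that the intrinsic balls of radius $2\ell$ centered in $f^t(W_0)$ are uniformly bi-Lipschitz to Euclidean balls, and intrinsic distances in them are at most $\sqrt\nu$ times ambient ones. Backward contraction and the H\"older bound on the Jacobian show that the image under $f^t$ of the volume of $W$ has a density that varies by a bounded factor on each ball.

Cover $f^t(W_0)$ with bounded overlap by such balls of radius $\ell$. Let $y,y'$ lie in one ball and let $p=t-s\geq1$. Then $\operatorname{d}(f^{-p}y,f^{-p}y')\leq\nu^{-1/2}\operatorname{d}(y,y')$. If each of the two points is within $\rho$ of its image under $f^{-p}$, it follows that $(1-\nu^{-1/2})\operatorname{d}(y,y')\leq C\rho$. Thus the image under $f^t$ of either set in the statement meets each ball in a set of diameter $O(\rho)$, which carries a fraction $O(\rho)$ of the mass of the ball. We conclude by summing over the balls and integrating over the discs. \quad$\blacksquare$

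\paragraph{The main result.} We take the window length to be a small multiple of the Lyapunov horizon, namely $n_N:=\lfloor c\log N/\log\Lambda\rfloor$.

\begin{theorem}\label{thm:main}
Fix local schemes and tests as in Section~\ref{sec:prelim}. For almost every $C^r$ map $f$ of $\T^d$, every Borel set $B$, and every sequence of integers $1\leq k_N\leq N^c$,
\begin{equation}\label{eq:main}
\limsup_{N\to\infty}\Err_N(B,k_N)\leq2\limsup_{N\to\infty}m\big(B\setminus\mathcal G(k_N,n_N)\big).
\end{equation}
Moreover, $\Err_N(B,k_N)\to0$ in each of the following situations.
\begin{description}
\item[(i)] The map $f$ is a diffeomorphism, $B$ lies in a cone neighborhood of a partially hyperbolic attractor, and $k_N=\lfloor N^c\rfloor$. If $B$ is dyadic, the error is at most $25N^{-c}$ for large $N$.
\item[(ii)] There are a coordinate vector ${\bf e}$ and positive constants $\lambda>3\delta$, $\beta$, $C$ such that, with $w_t=|Df^t(x){\bf e}|$,
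\begin{equation}\label{eq:LD}
m\big\{x\in B:\ \|Df^p(x_s)\|>e^{(\lambda+\delta)p}\ \text{ or }\ w_{s+p}\leq e^{(\lambda-\delta)p}w_s\big\}\leq Ce^{-\beta p}
\end{equation}
for all $s\geq0$ and $p\geq1$. Here $k_N=\lfloor N^{c'}\rfloor$, with $c'=c\min\{1,\beta/(2\log\Lambda)\}$.
\item[(iii)] The map $f$ is a diffeomorphism and almost every point of $B$ is forward regular with $\lambda_1>0$. Here $k_N$ is a suitable sequence, depending on $f$, with $k_N/\log N\to\infty$.
\end{description}
\end{theorem}

\begin{remark}
\normalfont
Parts {\bf (i)} and {\bf (ii)} contain the whole range $\log N\ll k$, $\log k\ll\log N$ proposed in \cite{Lanford}. Part {\bf (i)} covers Anosov diffeomorphisms, nontrivial Axiom A attractors, and open sets of partially hyperbolic diffeomorphisms without the shadowing property \cite{YY,BDT}. Its exponent $c$ does not depend on the dimension or on the dynamics.
\end{remark}

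\begin{remark}
\normalfont
For a volume-preserving diffeomorphism, almost every point is forward regular. Part {\bf (iii)} then applies to the entire set where the top exponent is positive, even when this set coexists with elliptic islands.
\end{remark}

\noindent{\bf Proof of the theorem.} Let $f$ satisfy the conclusion of Theorem~\ref{thm:comparison}. Apply Proposition~\ref{prop:nonuniform} with $\rho=N^{-19c}$ and sum over the times and the points of $Z$. Since $\Lambda^{n_N}\leq N^c$, every dyadic set $D$ satisfies
\begin{align*}
\mathcal R_N(D,k_N)&\leq m\big(D\setminus\mathcal G(k_N,n_N)\big)+C(k_N+1)(k_N+N^{6c})(k_N+n_N)N^{8c}N^{-19c}\\
&\leq m\big(D\setminus\mathcal G(k_N,n_N)\big)+O(N^{-3c}).
\end{align*}
Replacing $D$ by $B$ changes the statistical error, and the last measure, by at most $m(B\triangle D)$. This can be made arbitrarily small, so \eqref{eq:comparison} implies \eqref{eq:main}.

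{\bf (i)} For a dyadic set $D$ in the cone neighborhood, Proposition~\ref{prop:partial} gives $\mathcal R_N(D,k_N)=O(N^{-12c})$. The bound $25N^{-c}$ follows from \eqref{eq:comparison}. A general $B$ is approximated in measure by such sets.

{\bf (ii)} Outside the set in \eqref{eq:LD} we have $2\|Df^p(x_s)\|w_s^2<2e^{-(\lambda-3\delta)p}w_{s+p}^2$. This implies the inequality in \eqref{eq:good} when $p\geq n_N$ and $N$ is large. Summing \eqref{eq:LD} over $s$ and over $p\geq n_N$ gives
\begin{equation*}
m\big(B\setminus\mathcal G(k_N,n_N)\big)=O\big((k_N+n_N)e^{-\beta n_N}\big)\longrightarrow0 .
\end{equation*}

{\bf (iii)} Fix $K\geq1$ and a forward regular point $x$ with $\lambda_1>0$. Choose $\delta$ so small that $\delta(\lceil K\log N\rceil+2n_N)\leq\lambda_1n_N/2$ for large $N$. By \eqref{eq:regular}, $x\in\mathcal G(\lceil K\log N\rceil,n_N)$ for all large $N$. Dominated convergence gives $m(B\setminus\mathcal G(\lceil K\log N\rceil,n_N))\to0$ for each $K$. The same then holds with $K=K_N$ tending to infinity slowly enough, and \eqref{eq:main} applies. \quad$\blacksquare$

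\subsection{The computation of physical measures}

We now specialize to the quantities measured in practice. Let $\mathcal E_t({\bf y}):=t^{-1}\sum_{s<t}\delta_{y_s}$ be the empirical measure of a sequence, and let $W_1$ be the Wasserstein distance.

\begin{corollary}
Fix a local scheme for each $N$. For almost every $C^r$ map, the following hold whenever $B$ and $k_N$ are as in one of the three parts of Theorem~\ref{thm:main}.
\begin{description}
\item[(i)] For every continuous function $\varphi$,
\begin{equation*}
\max_{t\leq k_N}\Big|\int_B\big(\E_\omega\varphi(y_t)-\varphi(x_t)\big)\,dx\Big|\longrightarrow0 .
\end{equation*}
\item[(ii)] If $\mathcal E_t({\bf x})$ converges to a measure $\mu_x$ for almost every $x\in B$, then for every sequence $t_N\to\infty$ with $t_N\leq k_N$,
\begin{equation*}
\int_B\E_\omega\max_{t_N\leq t\leq k_N}W_1\big(\mathcal E_t({\bf y}),\mu_x\big)\,dx\longrightarrow0 .
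\end{equation*}
\end{description}
\end{corollary}

In particular, when several physical measures coexist, most computed orbits select the same one as the corresponding true orbit, even if the basins are intermingled.

\medskip\noindent{\bf Proof.} Let $(\varphi_i)$ be a sequence of Lipschitz functions that is dense in $C(\T^d,[0,1])$. Let $\mathcal F_N$ consist of the tests $\varphi_i(y_t)$ with $i\leq N$, $\operatorname{Lip}\varphi_i\leq\sqrt N$, and $t\leq N^c$, together with the $2$-Lipschitz tests
\begin{equation*}
F_{T,k}({\bf y}):=\max_{T\leq t\leq k}W_1\big(\mathcal E_t({\bf y}),\mathcal E_T({\bf y})\big),\qquad1\leq T\leq k\leq N^c .
\end{equation*}
Part {\bf (i)} follows from Theorem~\ref{thm:main} by density. For {\bf (ii)}, put $\theta_T:=\int_B\sup_{t\geq T}W_1(\mathcal E_t({\bf x}),\mu_x)\,dx$, which tends to $0$ as $T\to\infty$. For fixed $T$, the theorem gives $\limsup_N\int_B\E_\omega F_{T,k_N}({\bf y})\,dx\leq2\theta_T$. Also, $W_1(\mathcal E_T({\bf y}),\mathcal E_T({\bf x}))\leq2\Lambda^T/N$. By the triangle inequality, the upper limit in {\bf (ii)} is at most $3\theta_T$ for every $T$. \quad$\blacksquare$

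\section{Illustration of the limits of the results}\label{sec:limits}

We use one family of tests to show that neither the polynomial form of the horizon nor the role of recurrence is an artifact of the proof. For integers $k,l\geq1$, let
\begin{equation*}
G_{k,l}({\bf y}):=\min\Big\{1,\ l\min_{1\leq p\leq k}\ \max_{k\leq t\leq2k}|y_t-y_{t-p}|\Big\}.
\end{equation*}
This test is $2l$-Lipschitz. It vanishes on any sequence that closes a cycle by time $k$ and repeats that cycle afterwards.

\paragraph{The horizon is at most polynomial.} Let $f$ be a $C^2$ circle map with $f'\geq\nu>1$, and take $k=N$. Every rounded orbit closes a cycle by time $k$, so $G_{k,l}({\bf y})=0$. For a true orbit and a large fixed $l$, the inequality $G_{k,l}({\bf x})<1$ forces $|x_k-x_{k-p}|\leq\nu^{-k}$ for some $1\leq p\leq k$. Here $\mathcal G(k,n)$ is the whole circle as soon as $\nu^n>2$, so by Proposition~\ref{prop:nonuniform} this happens on a set of exponentially small measure. A test of length $2N$ thus separates rounded orbits from true ones.

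\paragraph{Slow recurrence is necessary.} Say that $f$ has {\it slow recurrence} if, for some $b>0$,
\begin{equation*}
m\big\{x:\ |x_t-x_s|\leq\rho\text{ for some }0\leq s<t\leq\rho^{-b}\big\}\longrightarrow0\qquad\text{as }\rho\to0 .
\end{equation*}
Say that $f$ has a {\it polynomial horizon}, for given schemes and tests, if $\Err_N(\T^d,N^{c'})\to0$ for some $c'\in(0,c]$.

\begin{proposition}\label{prop:converse}
Let $d\geq2$.
\begin{description}
\item[(i)] For any local schemes and tests, almost every volume-preserving $C^r$ diffeomorphism with slow recurrence has a polynomial horizon.
\item[(ii)] There are local schemes and tests for which every ergodic volume-preserving diffeomorphism with positive entropy and a polynomial horizon has slow recurrence.
\end{description}
\end{proposition}

\noindent{\bf Proof.} {\bf (i)} Since $f$ preserves volume, the set $Z$ contributes $O(N^{-12c})$ to $\mathcal R_N(\T^d,k)$ for $k\leq N^c$. The remaining contribution tends to $0$ if $k\leq N^{19cb}$. Apply Theorem~\ref{thm:comparison} with $c'=\min\{c,19cb\}$.

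{\bf (ii)} Take the tests $G_{k,l}$ with $2k\leq N^c$ and $2l\leq\sqrt N$. Let the scheme iterate $f$ exactly until $f(y_t)$ first falls within $1/N$ of some $y_s$ with $s\leq t$. It then sets $y_{t+1}=y_s$, for the least such $s$, and repeats the resulting cycle. Put $k=\lfloor N^{c'}/2\rfloor$, and let $\alpha_N$ be the measure of the set of points whose true orbit comes within $1/N$ of its own past by time $k$. Then $\int G_{k,l}({\bf y})\,dx\leq1-\alpha_N$.

Let $R_k(z,\epsilon)$ be the least $p\geq1$ such that $|f^{-i-p}(z)-f^{-i}(z)|<\epsilon$ for $0\leq i<k$. The metric form of the Ornstein--Weiss Theorem \cite{Varandas} states that $\lim_{\epsilon\to0}\liminf_kk^{-1}\log R_k(z,\epsilon)$ equals the entropy for almost every $z$. Given $\theta>0$, we can therefore fix $l$ such that $m\{R_k(\cdot,1/l)\leq k\}\leq\theta$ for large $k$. Now $G_{k,l}({\bf x})<1$ implies $R_k(x_{2k},1/l)\leq k$, so $\int G_{k,l}({\bf x})\,dx\geq1-\theta$ by invariance of $m$. The polynomial horizon gives $\limsup\alpha_N\leq\theta$. Hence $\alpha_N\to0$, which implies slow recurrence with any $b<c'$. \quad$\blacksquare$

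\section{Conclusions}

For almost every smooth map, the errors of a local scheme are statistically invisible as long as the true orbits keep visiting new regions at a resolution that is a small power of the one-step error. The Lyapunov exponents limit pointwise forecasts to logarithmic times, but they do not appear in \eqref{eq:comparison}. A positive exponent even helps, because it makes early returns unlikely. This answers Lanford's question in its prudent range for typical partially hyperbolic attractors in any dimension, and for typical maps that satisfy \eqref{eq:LD}.

Some questions remain open. The exponent $c$ is small, and we do not reach the square-root time or say anything about terminal cycles. The results concern almost every map, so they do not certify a particular one. Finally, without a rate in Oseledets' Theorem we obtain only a superlogarithmic horizon. For conservative ergodic maps with positive entropy, Proposition~\ref{prop:converse} shows that a polynomial horizon in that generality amounts to slow recurrence, which is a property of the true dynamics alone.

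\end{document}
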